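# Large time behaviour for the fractional porous medium equation with arbitrary and random densities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study finite-mass solutions of $\rho u_t+(-\Delta)^s(u^m)=0$, with $m>1$ and $0<s\le1$, without pointwise bounds on the density. We first characterize the locally integrable densities for which solutions converge to a Barenblatt solution. We then determine the almost sure asymptotics when $\rho$ takes independent, identically distributed values on unit cubes, for every law. For power tails with exponent less than one the attractor is new: it solves a homogenized equation with nonlinear memory, is unbounded, and spreads with an anomalous exponent.

## 1. Introduction

This paper concerns the behaviour as $t\to\infty$ of nonnegative solutions of
$$
\begin{cases}\rho(x)u_t+(-\Delta)^s(u^m)=0&\text{in }\mathbb R^d\times(0,\infty),\\ \rho u=\mu&\text{on }\mathbb R^d\times\{0\}.\end{cases}\tag{1.1}
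$$
Here $m>1$, $0<s\le1$, $d>2s$, and $\mu\ge0$ is integrable with mass $M>0$. The density $\rho$ is only required to be locally integrable and positive almost everywhere.

For $s=1$ and $\rho\equiv1$, convergence to the Barenblatt solution goes back to Friedman and Kamin [FK]. Variable densities were introduced by Kamin and Rosenau [KR]. If $\rho\sim|x|^{-\gamma}$, the attractor is a Barenblatt solution for $\gamma<2$ [RV], while separable behaviour appears for $\gamma>2$ [KRV]. The recent paper [MPQ], on non-integrable data, allows rough densities. It still assumes two-sided power bounds and strong convergence of the rescaled densities.

For $s<1$ and $\rho\equiv1$, well posedness is due to de Pablo, Quirós, Rodríguez and Vázquez [DQRV], and the asymptotics to Vázquez [V]. Our starting point is the paper [GMP] of Grillo, Muratori and Punzo. Using [GMP2], they prove Barenblatt asymptotics when $\rho$ obeys two-sided power bounds and $|x|^\gamma\rho(x)$ has a positive limit, with $0\le\gamma<2s$ and $\gamma\le d-2s$.

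We ask which media produce Barenblatt asymptotics, and what takes its place in a strongly disordered medium. We consider two situations.

i) *Arbitrary densities.* Barenblatt asymptotics holds if and only if the rescaled densities converge weakly and their short-range potential is negligible (Theorem 3.1). The second requirement plays the role of Lindeberg's condition in the central limit theorem.

ii) *Independent random densities.* For every law, we identify the spreading radius and all limit profiles, which are deterministic (Theorem 3.4). The rescaled solutions converge exactly when the truncated mean of the law is regularly varying (Theorem 3.5). If $\mathbb P(\rho>h)\sim ch^{-a}$ with $0<a<1$, mass spreads over distances
$$t^{\kappa_a},\qquad \kappa_a=\frac{a}{2sm+a(m-1)(d-2s)},\tag{1.2}$$
and the attractor is not a Barenblatt solution.

To our knowledge these results are new also for $s=1$. Homogenization of porous medium equations with bounded ergodic coefficients is studied in [AFS, Pa], where the limit equation has no memory. The linear, discrete counterpart of ii) is Bouchaud's trap model, whose scaling limit was found by Ben Arous and Černý [BAC]. An interacting version with a linear limit equation is treated in [CFS]. In our problem the relevant traps have the critical size of Cioranescu and Murat [CM]. A memory term at that size was obtained in [DGSZ], for linear diffusion and periodic inclusions. Self-similar solutions of porous medium equations with a prescribed Caputo memory are studied in [GPV].

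We work with potentials, following Pierre [Pi], and combine them with the Bénilan–Crandall monotonicity [BC] as in [BV]. This gives estimates that do not depend on $\rho$. The uniform smoothing effect used in [GMP] is not available here. In its place we identify the solution inside a typical trap, and reach the Dirac datum by enclosing the potential between those of regular solutions.

We do not treat rates of convergence, the case $d\le2s$, or the critical decay $\gamma=2s$.

**Organization of the paper.** Section 2 collects preliminaries, and Section 3 states the main results. Section 4 contains the convergence theorem on which they rest. The proofs are completed in Sections 5 and 6. Appendix A deals with well posedness.

## 2. Preliminary results

Write $L=(-\Delta)^s$ and $\beta=1/(m-1)$. Let $I(x)=k_{s,d}|x|^{2s-d}$ be the fundamental solution of $L$, and $Gg=I*g$. An *annulus* is a set $\{r_1\le|x|\le r_2\}$ with $0<r_1<r_2$. Nonnegative functions are identified with measures. *Vague* and *narrow* convergence are tested against $C_c$ and $C_b$, respectively.

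### 2.1. Solutions and potentials

Solutions of (1.1) are mild solutions, that is, limits of the implicit Euler scheme, as in [DQRV, GMP]. We set
$$f=\rho u,\qquad P=Gf,\qquad V(t)=\int_0^tu^m\,dt'.$$
The next statement is proved in Appendix A.

**Proposition 2.1.** *The maps $\mu\mapsto f(t)$ form an order-preserving semigroup of $L^1$ contractions, and $t^\beta u$ is nondecreasing in $t$. For $0<t<t'$,*
$$V(t)+P(t)=G\mu,\tag{2.1}$$
$$u^m(t)\le C_mP(t)/t,\qquad \|f(t')-f(t)\|_1\le2M\big((t'/t)^\beta-1\big).\tag{2.2}$$
*If the data $\mu,\hat\mu$ have bounded potentials and $c\ge0$, then*
$$\int_0^\infty\!\!\int\rho u^{m+1}\le\tfrac12\int\mu\,G\mu,\tag{2.3}$$
$$G\hat\mu\le G\mu+c\ \Longrightarrow\ \hat P(t)\le P(t)+c,\tag{2.4}$$
$$G\hat\mu\le G\mu+c,\ \ \hat\mu\le k\rho\ \Longrightarrow\ V(t)\le G\mu-G\hat\mu+c+k^mt.\tag{2.5}$$

Given $R>0$ and an amplitude $A(R)>0$, put
$$T(R)=A^mR^{2s-d},\qquad u_R(x,t)=A\,u(Rx,Tt),\qquad\rho_R(x)=A^{-1}R^d\rho(Rx).\tag{2.6}$$
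Then $u_R$ solves (1.1) with density $\rho_R$ and datum $R^d\mu(R\,\cdot)$. Its mass distribution $f_R=\rho_Ru_R=R^df(Rx,Tt)$ satisfies
$$f_{cR}(x,t)=c^df_R\big(cx,\,t\,T(cR)/T(R)\big).\tag{2.7}$$

**Lemma 2.2.** *Let $\theta_n(t)\ge0$, with $t^\beta\theta_n$ nondecreasing. Suppose that $W_n=\int_0^t\theta_n^m$ has a finite limit on a dense set of times. Then $W_n$ converges locally uniformly in $(0,\infty)$ to a locally Lipschitz function $W$. The function $\theta=(\partial_t^+W)^{1/m}$ is right-continuous, $t^\beta\theta$ is nondecreasing, and $\theta_n\to\theta$ at the continuity points of $\theta$.*

*Proof.* Since $m\beta=\beta+1$, each $W_n$ is a convex function of $-t^{-\beta}$. The assertions are the usual convergence properties of convex functions. ∎

We need four classical facts; see [La] for the first three and [Li] for the last.

**(P1)** If $g\ge0$ has finite energy and $Gg\le k$ a.e. on $\{g>0\}$, then $Gg\le k$ everywhere.

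**(P2)** For a finite positive measure $\nu$, one has $r^{-2s}\int_{B_r}G\nu\le\nu(\mathbb R^d)\int_{B_1}I$, with equality in the limit $r\to\infty$.

**(P3)** Let $Q=[0,1)^d$ and $G_Q\theta=G(\theta1_Q)|_Q$. The equilibrium measure of $\overline Q$ has mass $\mathfrak c>0$, the capacity of the cube. Its potential is continuous, at most $1$, and equal to $1$ on $\overline Q$. Hence, for bounded $\theta\geq0$,
$$\mathfrak c\inf_QG_Q\theta\le\int_Q\theta\le\mathfrak c\sup_QG_Q\theta.\tag{2.8}$$
Shrinking and mollifying this measure gives, for each $\eta>0$, a function $0\le\psi_\eta\in C_c(\operatorname{int}Q)$ with $G\psi_\eta\le1$ in $\mathbb R^d$ and $G\psi_\eta\ge1-\eta$ in $Q$.

**(P4)** For $b>0$, the function $\Phi_b(x)=Mk_{s,d}(b^2+|x|^2)^{(2s-d)/2}$ is the potential of a positive function of mass $M$. As $b\downarrow0$ it increases to $\Phi_0=MI$.

### 2.2. The homogenized problem

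Let $\sigma(x)>0$ be locally integrable. Let $\pi$ be a probability measure on the compact interval $[0,\infty]$, and $\pi_\infty=\pi(\{\infty\})$. On $\mathbb R^d\times[0,\infty)\times Q$ consider the measure
$$d\Lambda=\sigma(x)\,dx\;(\tau\vee1)\,\pi(d\tau)\;dy.$$
The homogenized problem with datum $\Phi$ is the following system for $f(x,t)$, $V(x,t)$ and $\theta(x,\tau,y,t)$:
$$V+Gf=\Phi,\tag{2.9}$$
$$\int_0^t\theta^m\,dt'+\tau\,G_Q\theta=V(x,t)\qquad\Lambda\text{-a.e.},\tag{2.10}$$
$$f=\sigma\Big(\int_{[0,\infty)}(\tau\vee1)\int_Q\theta\,dy\,\pi(d\tau)+\mathfrak c\,\pi_\infty V\Big).\tag{2.11}$$
The operator $G_Q$ acts on $y$. We put $U=(\partial_t^+V)^{1/m}$.

Formally, (2.9) says that $f_t+L(U^m)=0$. Equation (2.10) describes a trap of depth $\tau$ in a background where the solution equals $U(x,t)$. Thus $f(x,t)$ depends on the whole past of $U(x,\cdot)$. For $\pi=\delta_0$ one gets $f=\sigma U$, which is (1.1) with density $\sigma$.

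**Definition 2.3.** A *solution* with datum $\Phi=\Phi_b$, $b\ge0$, is a nonnegative triple satisfying (2.9)–(2.11) for all $t>0$, such that $\|f(t)\|_1\le M$, $\theta^m\le C\Phi(x)/t$, and $t^\beta\theta$ is nondecreasing and right-continuous in $t$.

It is an *energy solution* if $b>0$ and $\theta\in L^{m+1}(\Lambda\otimes dt)$. A solution with datum $\Phi_0$ is the *fundamental solution* of mass $M$ if $f(t)$ is the narrow limit, as $b\to0$, of energy solutions $f^b(t)$ with data $\Phi_b$.

Energy solutions are unique (Lemma 4.1), so this determines $f$, $V$ and $U$. We do not claim uniqueness among all solutions with datum $\Phi_0$.

## 3. Main results: large time behaviour of solutions

### 3.1. Arbitrary densities

Fix $\gamma\in(-\infty,2s)$, and let $\sigma_\gamma$ be the multiple of $|x|^{-\gamma}$ with unit mass in $B_1$. The *Barenblatt solution* $U_M$ is the function $U$ of the fundamental solution for $(\sigma,\pi)=(\sigma_\gamma,\delta_0)$. By Lemma 5.1 it exists and has the form
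$$U_M(x,t)=t^{-\alpha}F(t^{-\kappa}|x|),\qquad\alpha=(d-\gamma)\kappa,\quad\kappa=\frac1{(m-1)(d-\gamma)+2s-\gamma}.\tag{3.1}$$
Use the scaling (2.6) with $A(R)=\int_{B_R}\rho$, and define
$$N_{R,r}(x)=\int_{B_r(x)}|x-x'|^{2s-d}\rho_R(x')\,dx'.$$
Consider the following conditions.

**(A)** $\rho_R\to\sigma_\gamma$ vaguely as $R\to\infty$.

**(B)** For every $\eta>0$, $\displaystyle\lim_{r\to0}\limsup_{R\to\infty}\int_{B_1\cap\{N_{R,r}>\eta\}}\rho_R=0$.

**Theorem 3.1.** *Let $\rho\in L^1_{\rm loc}$ be positive a.e. The following are equivalent.*

*(a) Conditions (A) and (B) hold.*

*(b) For every datum of mass $M>0$ and every $t>0$, as $R\to\infty$,*
$$\int_{\mathbb R^d}|u_R(t)-U_M(t)|\,\rho_R\,dx\to0,\qquad f_R(t)\to\sigma_\gamma U_M(t)\ \text{ narrowly}.\tag{3.2}$$

*(c) For some nonzero datum, (3.2) holds for every $t>0$.*

Under (A), $T(R)$ is continuous and tends to infinity, so (3.2) describes $u$ at all large times.

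**Corollary 3.2.** *Condition (B) follows from (A) if $\lim_{k\to\infty}\limsup_{R\to\infty}\int_K(\rho_R-k)_+=0$ on every annulus $K$. In particular, (3.2) holds almost surely for $\rho=\omega(x)(1+|x|)^{-\gamma}$, where $\omega>0$ is any stationary ergodic random field with finite mean.*

**Remark 3.3.** The slowly decaying densities of [GMP, Theorem 3.4] satisfy (A) and $\rho_R\le C|x|^{-\gamma}$, so they are covered by the corollary. Condition (B) does not follow from (A). Add to the density $1$ a unit mass spread uniformly over each ball $B_{e^{-|z|-1}}(z)$, $z\in\mathbb Z^d$. Then (A) holds with $\gamma=0$, and (B) fails.

### 3.2. Random densities

Let $\rho=\omega_z$ on $z+Q$, where $(\omega_z)_{z\in\mathbb Z^d}$ are independent copies of a random variable $\omega$ with values in $(0,\infty)$. Nothing else is assumed about its law. The function
$$p(h)=\mathbb E\min\{\omega/h,1\}$$
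is continuous and decreases from $1$ to $0$, strictly wherever $p<1$. Moreover $hp(h)$ is nondecreasing. For $R>1$ define $H(R)$, and the scaling (2.6), by
$$p(H(R))=R^{-2s},\qquad A(R)=H(R)R^{d-2s},\qquad T(R)=H(R)^mR^{(d-2s)(m-1)}.\tag{3.3}$$
The function $T$ is continuous and increases to infinity. Define probability measures $\pi_R$ on $[0,\infty]$ by
$$\int\phi\,d\pi_R=R^{2s}\,\mathbb E\big[(\tau\wedge1)\phi(\tau)\big],\qquad\tau=\omega/H(R).$$
Let $f^\pi_M$ and $U^\pi_M$ denote the fundamental solution for $\sigma\equiv1$.

**Theorem 3.4.** *Almost surely, the following holds for every datum of mass $M>0$ and every sequence $R_n\to\infty$ along which $\pi_{R_n}$ converges weakly to some $\pi$. The fundamental solution $f_M^\pi$ exists, is radial and has mass $M$, and*
$$f_{R_n}(t)\to f_M^\pi(t)\ \text{ narrowly for all }t>0,\qquad u_{R_n}\to U_M^\pi\ \text{ in }L^1_{\rm loc}(\mathbb R^d\times(0,\infty)).$$

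Every sequence $R_n\to\infty$ has such a subsequence. Hence, for every law, the spreading radius at time $t$ is $T^{-1}(t)$, and the theorem lists all limit profiles.

Set $\pi^1=\delta_0$, $\pi^0=\delta_\infty$, and $\pi^a=a(1-a)(\tau\wedge1)\tau^{-1-a}d\tau$ for $0<a<1$.

**Theorem 3.5.** *Almost surely, for every nonzero datum, $f_R(t)$ converges narrowly as $R\to\infty$ for all $t>0$ if and only if $p$ is regularly varying at infinity. Its index is then $-a$ with $a\in[0,1]$, and the limit is $f=f_M^{\pi^a}$. Moreover:*

*(i) If $a=1$, then $f$ is the Barenblatt solution for the density $1$.*

*(ii) If $0<a<1$, then $f(x,t)=t^{-d\kappa_a}f(t^{-\kappa_a}x,1)$ with $\kappa_a$ as in (1.2), and*
$$f(x,1)\asymp|x|^{-(d-2s)q}\quad\text{near }x=0,\qquad q=1-a(m-1)/m.$$

*(iii) If $a=0$, then $f=M\mathfrak c(\mathfrak c+L)^{-1}\delta$, which depends neither on $t$ nor on $m$.*

**Remark 3.6.** By Karamata's theorems [BGT], $a<1$ means that $\mathbb P(\omega>h)$ is regularly varying with index $-a$. If $\mathbb P(\omega>h)\sim ch^{-a}$ with $0<a<1$, then $T^{-1}(t)\sim c't^{\kappa_a}$.

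The case $a=1$ includes all laws with finite mean. It also includes $\mathbb P(\omega>h)\sim1/h$, for which $A(R)\sim2sR^d\log R$. The effective density is then $2s\log R$, although the average of $\rho$ over $B_R$ is asymptotic to $d\log R$ in probability.

## 4. A homogenized problem with memory

### 4.1. Uniqueness

**Lemma 4.1.** *(i) There is at most one energy solution with datum $\Phi_b$.*

*(ii) Let $0<\tau<\infty$, and let $V(t)$ be bounded. There is at most one $\theta(y,t)\ge0$ such that $t^\beta\theta$ is nondecreasing and right-continuous, $\theta^m\le C/t$, and $W=\int_0^t\theta^m$ satisfies*
$$W+\tau G_Q\theta=V,\qquad\lim_{t\to0}\sup_QW(t)=0.$$

*Proof.* (i) Let $W=\int_0^t\theta^m$, and use a tilde for differences between two solutions. By (2.9)–(2.11),
$$
\begin{aligned}
B(t,t')&:=-\int\tilde W(t)\tilde\theta(t')\,d\Lambda\\
&=\int\tilde f(t')G\tilde f(t)\,dx+\int\tau\tilde\theta(t')G_Q\tilde\theta(t)\,d\Lambda+\mathfrak c\pi_\infty\int\tilde V(t)\tilde V(t')\,\sigma\,dx.
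\end{aligned}
$$
All integrals converge absolutely, because $W$, $\tau G_Q\theta$, $V$ and $Gf$ are bounded by $\|\Phi_b\|_\infty$ and the mass is finite. Thus $B$ is symmetric, $E(t)=B(t,t)$ is nonnegative, and
$$E(t')-E(t)=-\int_t^{t'}\!\!\int\widetilde{\theta^m}(r)\big(\tilde\theta(t)+\tilde\theta(t')\big)\,d\Lambda\,dr.$$
So $E$ is locally Lipschitz, with right derivative $-2\int\widetilde{\theta^m}\,\tilde\theta\,d\Lambda\le0$. Hölder's inequality gives
$$E(t)^{m+1}\le Ct\int|\tilde\theta(t)|^{m+1}d\Lambda.$$
The last integral is integrable in time, so $\liminf_{t\to0}E(t)=0$. Therefore $E\equiv0$ and the solutions coincide.

(ii) In the same way, $E=-\int_Q\tilde W\tilde\theta=\tau\int_Q\tilde\theta\,G_Q\tilde\theta$ is nonincreasing. By (2.8), $\int_Q\theta$ is bounded for both solutions. Hence $E(0+)=0$. ∎

### 4.2. Existence and convergence

Fix $R_n\to\infty$, write $\varepsilon=1/R_n$, and let $\rho_n$ be deterministic densities of one of two types.

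**(D)** The $\rho_n$ are arbitrary, and $(\sigma,\pi)=(\sigma_\gamma,\delta_0)$. We set $\lambda_n=\rho_n$, $\tau_n\equiv0$ and $N_{n,r}(x)=\int_{B_r(x)}|x-x'|^{2s-d}\rho_n(x')\,dx'$.

**(T)** We have $\rho_n=\varepsilon^{-2s}\tau_z$ on $Q_z=\varepsilon(z+Q)$, with $\tau_z>0$ depending on $n$, and $\sigma\equiv1$. With $\xi_z=\tau_z\wedge1$, we set on $Q_z$
$$\lambda_n=\varepsilon^{-2s}\xi_z,\qquad\tau_n=\tau_z,\qquad N_{n,r}=\sum_{0<|z'-z|\le rR_n}\xi_{z'}|z-z'|^{2s-d}.$$

A sequence of data $\mu_n$ of mass $M$ is *regular* in either of two cases: $G\mu_n=\Phi_b$ for a fixed $b>0$, or $\mu_n=R_n^d\mu(R_n\cdot)$ with $\mu\in C_c^\infty$. Let $\Phi=\Phi_b$ in the first case and $\Phi=\Phi_0$ in the second. Then $G\mu_n\to\Phi$ uniformly outside each neighbourhood of $0$. By (2.1) and (2.2), the corresponding solutions satisfy
$$P_n\le G\mu_n\le C(\varepsilon+|x|)^{2s-d},\qquad u_n^m\le CG\mu_n/t.\tag{4.1}$$

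In case (T) put $\theta_z(y,t)=u_n(\varepsilon(z+y),t)$. On $Q_z$, the potential of $f_n1_{Q_z}$ equals $\tau_zG_Q\theta_z$. With $k_z=\sup_{Q_z}G\mu_n$, (2.8) and (4.1) give
$$\varepsilon^{2s-d}\int_{Q_z}f_n(t)=\tau_z\int_Q\theta_z(t)\le C\min\{k_z,\ \tau_z(k_z/t)^{1/m}\}.\tag{4.2}$$
On an annulus, the right-hand side is at most $C_t\xi_z$.

We assume the following.

**(F1)** The image of $\lambda_n$ under $x\mapsto(x,\tau_n(x))$ converges vaguely to $\sigma\otimes\pi$ on $\mathbb R^d\times[0,\infty]$.

**(F2)** $\lim_{r\to0}\limsup_n\lambda_n(K\cap\{N_{n,r}>\eta\})=0$ for every annulus $K$ and every $\eta>0$.

**(F3)** $\lim_{r\to0}\limsup_n\int_{B_r}f_n(t)=0$ for regular data and every $t>0$.

**Proposition 4.2.** *Under (F1)–(F3), the fundamental solution for $(\sigma,\pi)$ exists, is radial and has mass $M$. For every $\mu$ of mass $M$, the solutions with data $R_n^d\mu(R_n\cdot)$ satisfy $f_n(t)\to f(t)$ narrowly for all $t>0$.*

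*Proof.* By $L^1$ contraction it suffices to consider regular data. Claims 1–3 apply to both kinds.

**Claim 1.** *Along a subsequence, $f_n(t)\to f(t)$ vaguely for every $t>0$. The limit belongs to $C((0,\infty);L^1)$, and $f(t)$ is bounded on annuli. The function $V=\Phi-Gf$ is continuous for $x\ne0$, and $V_n(t)\to V(t)$ in $L^1_{\rm loc}$.*

The subsequence exists by the equicontinuity in (2.2). Boundedness on annuli follows from (4.1), (4.2) and (F1). An atom at the origin is excluded by (F3). Split
$$I=I_r^0+I_r^1,\qquad I_r^1=\min\{I,k_{s,d}r^{2s-d}\}.$$
Then $I_r^1*f_n(t)\to I_r^1*f(t)$ locally uniformly, and $\|I_r^0\|_1\le Cr^{2s}$. This proves the assertions about $V$. It also follows that, for every $x\ne0$, $V(x,\cdot)$ is nonnegative, nondecreasing and convex in $-t^{-\beta}$.

**Claim 2.** *Define $\delta_n(x,t)=|V_n(x,t)-V(x,t)|$ in case (D). In case (T), for $x\in Q_z$, define*
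$$\delta_n(x,t)=\sup_{Q_z}\big|V_n(t)+G(f_n(t)1_{Q_z})-V(x,t)\big|.$$
*Then, for each $t>0$, $\delta_n\to0$ in $\lambda_n$-measure on annuli.*

In case (T), $V_n+G(f_n1_{Q_z})=G\mu_n-G(f_n1_{Q_z^c})$. For fixed $r$, removing $Q_z$ changes $I_r^1*f_n$ by $O(\varepsilon^{d-2s})$. Near a given annulus, each other cube $Q_{z'}$ contributes at most $C_t\xi_{z'}|z-z'|^{2s-d}$ to the potential on $Q_z$. For non-adjacent cubes this follows from (4.2). For adjacent ones, (4.1) bounds the contribution both by $C$ and by $C_t\tau_{z'}$.

In case (D) we simply have $f_n\le C_t\rho_n$ near the annulus. In both cases, for small $r$,
$$\delta_n\le C_tN_{n,2r}+C_tr^{2s}+o(1),$$
and (F2) proves the claim.

**Claim 3.** *There is a function $\theta$, with the pointwise properties in Definition 2.3, such that (2.11) holds, (2.10) holds for $\tau>0$, and $\theta=U$ for $\tau=0$. For $\tau>0$ and every $\eta>0$,*
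$$\sup_Q\int_0^t\theta^m\le\eta\,\Phi(x)+C_\eta t\big(\Phi(x)/\tau\big)^m.\tag{4.3}$$

Fix an annulus $K$. Let $X_n$ be an auxiliary random point of $K$ with law proportional to $\lambda_n$, and abbreviate $\tau_n=\tau_n(X_n)$. By (F1) and Skorokhod's theorem, we may assume that $(X_n,\tau_n)\to(X,\tau)$ almost surely. The limit has law proportional to $\sigma1_K\otimes\pi$.

Let $\theta_n=u_n(X_n,t)$ in case (D). In case (T), let $\theta_n=\theta_z$ for the cube containing $X_n$. Put $W_n=\int_0^t\theta_n^m$. By Claim 2 and Fubini's theorem, along a subsequence and almost surely,
$$W_n(t)+\tau_nG_Q\theta_n(t)\to V(X,t)\quad\text{uniformly on }Q,\text{ for a.e. }t.\tag{4.4}$$
Fix such a realization.

If $\tau>0$, apply (2.5) with
$$\hat\mu(x)=\Phi(X)\,\varepsilon^{-2s}\psi_\eta(x/\varepsilon-z).$$
We have $\hat\mu\le C_\eta\Phi(X)\tau_n^{-1}\rho_n$. The potential $G\hat\mu$ is at most $\Phi(X)$, and it tends to zero uniformly away from $X$. Hence $G\hat\mu\le G\mu_n+o(1)$ on $\mathbb R^d$. Since $G\hat\mu\ge(1-\eta)\Phi(X)$ on $Q_z$, we obtain
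$$\limsup_n\sup_QW_n(t)\le\eta\Phi(X)+C_\eta t\big(\Phi(X)/\tau\big)^m.\tag{4.5}$$
There are now three cases.

*Case $\tau=0$.* By (4.1), $\tau_nG_Q\theta_n(t)\to0$. So (4.4) and Lemma 2.2 give $\theta_n\to U(X,t)$ a.e.

*Case $0<\tau<\infty$.* The operator $G_Q$ is compact on $L^\infty(Q)$. By (4.4), any subsequence has a further one along which $W_n(t)$ converges uniformly, for a dense set of times. Lemma 2.2 then gives $\theta_n\to\theta$ a.e. By (4.5), the limit of $W_n$ vanishes at $t=0+$, so it equals $\int_0^t\theta^m$. Thus $\theta$ satisfies (4.3) and, by (4.4) and right continuity, (2.10) with $x=X$.

By Lemma 4.1(ii), $\theta$ is determined by $(X,\tau)$. Hence the whole sequence converges, and $\theta$ is a measurable function of $(X,\tau)$.

*Case $\tau=\infty$.* Now (4.5) gives $\sup_QW_n(t)\to0$. By (4.4) and (2.8), $\tau_n\int_Q\theta_n(t)\to\mathfrak cV(X,t)$ for a.e. $t$.

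Finally, for $\phi\in C_c(\operatorname{int}K\times(0,\infty))$,
$$\iint\phi f_n=\lambda_n(K)\,\mathbb E\int\phi(X_n,t)\,(\tau_n\vee1)\int_Q\theta_n\,dy\,dt+o(1).$$
The integrand is bounded by (4.1) and (4.2). Passing to the limit gives (2.11) on $K$ for a.e. $t$, and then for all $t$ by right continuity. Since $K$ is arbitrary, the claim follows.

**Claim 4.** *For $b>0$, the limit is the energy solution $f^b$, and the whole sequence converges.*

By (2.3), $\iint\rho_nu_n^{m+1}\le C$. Fatou's lemma gives $\theta\in L^{m+1}(\Lambda\otimes dt)$. Moreover,
$$W_n^{1+1/m}\le t^{1/m}\int_0^t\theta_n^{m+1}.$$
Applying Fatou's lemma on the event $\{\tau=0\}$ yields
$$\pi(\{0\})\int_KV(t)^{1+1/m}\sigma\le Ct^{1/m}.$$
So $V(0+)=0$ a.e. whenever $\pi(\{0\})>0$, and (2.10) holds for $\tau=0$ too. Lemma 4.1(i) identifies the limit. It also shows that $f^b$ is radial.

**Claim 5.** *For data $R_n^d\mu(R_n\cdot)$, the whole sequence converges to a solution with datum $\Phi_0$, and $P:=Gf=\lim_{b\to0}Gf^b$.*

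Let $P_n^b$ be the potential of the solution with datum $\Phi_b$ in the medium $\rho_n$, and let $P^b=Gf^b$. By (2.4), $P^b$ increases as $b\downarrow0$; call its limit $P^0$. The support of $\mu_n$ shrinks to the origin, so $\Phi_b\le G\mu_n+o(1)$ uniformly for fixed $b$. Hence (2.4) gives $P^0\le P$.

For the opposite inequality, fix $t_0,\eta>0$. By (F3) there is $r>0$ such that $g_n=f_n(t_0)1_{B_r^c}$ satisfies $\|f_n(t_0)-g_n\|_1\le\eta$ for large $n$. By (4.1) and (P1), $Gg_n\le\min\{G\mu_n,k\}$, with $k$ independent of $n$. Therefore
$$Gg_n\le\Phi_b+\eta$$
for some $b>0$ and all large $n$.

Let $\hat f_n$ be the solution with datum $g_n$. By (2.4) and $L^1$ contraction,
$$G\hat f_n(t)\le P_n^b(t)+\eta,\qquad\|f_n(t+t_0)-\hat f_n(t)\|_1\le\eta.$$
Consequently, for $0\le\phi\in C_c$,
$$\int\phi P(t+t_0)\le\int\phi P^0(t)+\eta\big(\|\phi\|_1+\|G\phi\|_\infty\big).$$
Letting $\eta\to0$ and then $t_0\to0$ gives $P=P^0$. In particular, the limit depends neither on the subsequence nor on the shape of $\mu$.

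It remains to check (2.10) at $\tau=0$. If $\pi(\{0\})>0$, the inequality $V\le V^b+\Phi_0-\Phi_b$ and Claim 4 give $V(0+)=0$ a.e., as required.

**Claim 6.** *The solution in Claim 5 has mass $M$.*

Suppose first that $\pi\ne\delta_0$, so that we are in case (T). If $\pi_\infty>0$, then $V\le Cf$. Otherwise, choose a compact interval in $(0,\infty)$ of positive $\pi$-measure. For $\tau$ in this interval, (2.8), (2.10) and (4.3) give
$$\tau\int_Q\theta\ge\mathfrak c\big(V-\eta\Phi_0-C_\eta t\Phi_0^m\big).$$
In either case $V\le Cf+\eta\Phi_0+C_\eta t\Phi_0^m$, with $C$ independent of $\eta$. Since $V\le\Phi_0$, and $\Phi_0^m=o(\Phi_0)$ at infinity, it follows that $\int_{B_r}V(t)=o(r^{2s})$. Then (2.9) and (P2) give $\int f(t)=M$.

Now let $\pi=\delta_0$. For $0<t_0<t$ and $|x|\ge1$, time monotonicity gives
$$V(t)-V(t_0)\le CU^m(t)\le Cf(t)/\sigma.$$
Since $\gamma<2s$ in case (D), and $\sigma\equiv1$ in case (T), we get $\int_{B_r}(V(t)-V(t_0))=o(r^{2s})$. By (P2), the mass of $f(t)$ is a constant $M'\le M$. As $t\downarrow0$, $Gf(t)$ increases to $\Phi_0$, so (P2) also gives $M\le M'$.

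Since no mass is lost, the convergences $f_n(t)\to f(t)$ and $f^b(t)\to f(t)$ are narrow. ∎

## 5. Asymptotic behaviour for arbitrary densities: proofs

We first check that (A) and (B) imply (F1)–(F3) in case (D), for any $R_n\to\infty$. Condition (F1) is (A). Condition (F2) follows from (B) after replacing $R$ by a fixed multiple.

By (A), $A(R)$ is regularly varying with index $d-\gamma$. Potter's bounds [BGT] give, for each $\eta>0$,
$$\rho_R(B_r)\le C_\eta r^{d-\gamma}\max\{r^\eta,r^{-\eta}\}\qquad(R\ge1,\ r\ge1/R).\tag{5.1}$$
By (4.1), $f_n(t)\le C_t(\varepsilon+|x|)^{-(d-2s)/m}\rho_n$. Since $(d-2s)/m<d-\gamma$, summation over dyadic annuli proves (F3).

**Lemma 5.1.** *The Barenblatt solution exists and has the form (3.1). The profile $F$ is bounded, $r^{-(2s-\gamma)/(m-1)}F(r)$ is nonincreasing, and*
$$F(r)\le Cr^{\gamma-d-\vartheta}\quad(r\ge2),\qquad\vartheta=2s-\gamma_+>0.$$

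*Proof.* The density $\rho=\sigma_\gamma$ satisfies (A) and (B), with $T(R)=R^{1/\kappa}$. Proposition 4.2 and (2.7) give existence and (3.1). The monotonicity of $t^\beta U_M$ is the stated monotonicity of $F$.

As in (2.2), $U_M^m(1)\le CG(\sigma_\gamma U_M(1))\le C\Phi_0$. Near the origin, a bound $F\le Cr^{-\nu}$ with $0<\nu<d-\gamma$ and $\nu\ne2s-\gamma$ therefore improves to
$$F^m\le C+Cr^{2s-\gamma-\nu}.$$
Start from $\nu=(d-2s)/m$, and increase $\nu$ slightly if it equals $2s-\gamma$. After finitely many steps, $F$ is bounded.

Next, $V(1)-V(1/2)\le CU_M(1)$, so its integral over $B_r$ is at most $Cr^{\gamma_+}$ for $r\ge1$. By scaling,
$$\int_{B_r}\big(V(t)-V(t/2)\big)\le Ct^{\kappa\vartheta}r^{\gamma_+}\qquad(t\le1\le r).$$
Summing over $t=2^{-j}$ gives $\int_{B_r}V(1)\le Cr^{\gamma_+}$.

Take $\zeta\in C_c^\infty(B_1)$ with $0\le\zeta\le1=\zeta(0)$, and put $\zeta_r=\zeta(\cdot/r)$. Then $|L\zeta_r|\le Cr^{-2s}(1+|x|/r)^{-d-2s}$, and
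$$\int_{B_r^c}f(1)\le M-\int\zeta_rf(1)=\int V(1)L\zeta_r\le Cr^{-\vartheta}.$$
The monotonicity of $F$ turns this into the pointwise bound. ∎

*Proof of Theorem 3.1.* **(a) implies (b).** By contraction we may take $\mu\in C_c^\infty$. Narrow convergence follows from Proposition 4.2.

Fix $t$ and an annulus $K$. Time monotonicity gives $a_h^-[V_R]\le u_R^m(t)\le a_h^+[V_R]$, where
$$a_h^-[V]=\frac{V(t)-V(t/(1+h))}{(1+h)^{m\beta}\,(t-t/(1+h))},\qquad a_h^+[V]=(1+h)^{m\beta}\,\frac{V((1+h)t)-V(t)}{ht}.$$
The same inequalities hold for $U_M$ and the limit $V$. The functions $a_h^\pm[V]$ are continuous on $K$. By (A) and Claim 2,
$$\limsup_{R\to\infty}\int_K|u_R^m(t)-U_M^m(t)|\rho_R\le\int_K\big(a_h^+[V]-a_h^-[V]\big)\sigma_\gamma.$$
Since $F$ has at most countably many discontinuities, the right-hand side tends to zero with $h$. Thus $\int_K|u_R(t)-U_M(t)|\rho_R\to0$.

If $K$ is large enough, $f_R(t)$ has small mass outside $K$ for large $R$, by narrow convergence. The same is true of $\rho_RU_M(t)$, by Lemma 5.1 and (5.1). This proves (b), and (b) clearly implies (c).

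**(c) implies (A).** By (3.2), $\rho_RU_M(t)\to\sigma_\gamma U_M(t)$ vaguely. By Lemma 5.1, $U_M(t)$ is a.e. continuous, and it is bounded below on any given annulus for large $t$. Dividing by it shows that $\rho_R\to\sigma_\gamma$ vaguely away from the origin. The normalization $\rho_R(B_1)=\sigma_\gamma(B_1)=1$ excludes concentration at $0$.

**(c) implies (B).** By (A), it suffices to prove (B) with $B_1$ replaced by an annulus $K$. Choose $t_1<t_2$ such that $U_M(t_1)-U_M(t_2)\ge c>0$ on a neighbourhood of $K$. Set
$$D_R=f_R(t_1)-f_R(t_2),\qquad D=\sigma_\gamma\big(U_M(t_1)-U_M(t_2)\big).$$
By (2.1) and (2.9), $GD_R=\int_{t_1}^{t_2}u_R^m$ and $GD=\int_{t_1}^{t_2}U_M^m$. Time monotonicity encloses these integrals between Riemann sums. Hence (3.2) implies that $GD_R-GD\to0$ in $\rho_R$-measure on $K$.

Also $I_r^1*D_R\to I_r^1*D$ uniformly on $K$. It follows that
$$I_r^0*D_R\le Cr^{2s}+o(1)\quad\text{in }\rho_R\text{-measure on }K.$$
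Near $K$ we have $D_R\ge c\rho_R-E_R$, where $E_R=\sum_i\rho_R|u_R(t_i)-U_M(t_i)|$ tends to zero in $L^1$. Therefore, for small $r$,
$$N_{R,r/2}\le C\big(I_r^0*D_R+GE_R\big)\quad\text{on }K.$$

It remains to show that $GE_R\to0$ in $\rho_R$-measure on $K$. Given $\eta>0$, take a datum $\hat\mu\in C_c^\infty$ with $\|\mu-\hat\mu\|_1\le\eta$, and put $g_R=\hat f_R(t_1)1_K$. By (4.1) and (P1), $Gg_R\le C$ uniformly in $R$. So
$$\int g_R\,GE_R\le C\|E_R\|_1\to0.$$
By contraction and (3.2), $\limsup_R\int_K(c\rho_R-g_R)_+\le\eta$. Thus, for every $\eta'>0$,
$$\limsup_R\rho_R\big(K\cap\{GE_R>\eta'\}\big)\le\eta/c.$$
Letting $\eta\to0$ completes the proof. ∎

*Proof of Corollary 3.2.* By Fubini's theorem and (A), $\int_K(\rho_R\wedge k)N_{R,r}\le Ckr^{2s}$. Hence
$$\rho_R(K\cap\{N_{R,r}>\eta\})\le\int_K(\rho_R-k)_++Ckr^{2s}/\eta,$$
which gives (B). For an ergodic field, apply the ergodic theorem to $\omega$ and to $(\omega-k)_+$, $k\in\mathbb N$. Integration by parts in the radius gives $A(R)\sim\mathbb E\omega\int_{B_R}|x|^{-\gamma}$. Both (A) and the uniform integrability follow. ∎

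## 6. Asymptotic behaviour for random densities: proofs

With the scaling (3.3), $\rho_R$ is of type (T), with $\tau_z=\omega_z/H(R)$. The variables $\xi_z^R=\tau_z\wedge1$ are independent and nonincreasing in $R$, and
$$\mathbb E(\xi_z^R)^2\le\mathbb E\xi_z^R=R^{-2s}.$$

**Lemma 6.1.** *Almost surely, the following hold as $R\to\infty$, for all boxes $B$ and all $r,k>0$.*

*(a) If $R'\asymp R$, then $(R')^{2s}R^{-d}\sum_{z\in RB}\xi_z^{R'}\to|B|$.*

*(b) $\displaystyle\limsup R^{2s-d}\sum_{|z|\le kR}\ \sum_{0<|z'-z|\le rR}\xi_z^R\xi_{z'}^R|z-z'|^{2s-d}\le Ck^dr^{2s}$.*

*(c) $\displaystyle\limsup\sum_{|z|\le rR}\xi_z^R(1+|z|)^{2s-d}\le Cr^{2s}$.*

*Proof.* The expectations have the stated limits or bounds. The variance in (a) is $O(R^{2s-d})$.

In (b), only terms sharing an index are correlated. Their covariance is at most $R^{-6s}$ if they share one index, and at most $R^{-4s}$ if they share both. The weights $|z-z'|^{2s-d}$ are at most $1$, and their sum over one index is $O(R^{2s})$. The variance is therefore at most
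$$CR^{2(2s-d)}\big(R^{d+4s}R^{-6s}+R^{d+2s}R^{-4s}\big)=O(R^{2s-d}).$$
In (c), the variance is at most
$$R^{-2s}\sum_{|z|\le rR}(1+|z|)^{2(2s-d)}=O\big(R^{-\min\{s,d-2s\}}\big).$$

Chebyshev's inequality and the Borel–Cantelli lemma prove the assertions for rational $B,r,k$, when $R$ and $R'$ run through the powers of a rational number $1+\eta>1$. The sums are monotone in the index sets and in the parameter of $\xi$. We can therefore enclose general values between these, and let $\eta\to0$. ∎

For $c>0$, the function
$$\chi_c(\tau)=\frac{\min\{\tau/c,1\}}{\tau\wedge1}$$
extends continuously to $[0,\infty]$, and
$$\int\chi_c\,d\pi_R=\frac{p(cH(R))}{p(H(R))}.\tag{6.1}$$
These functions determine finite measures on $[0,\infty]$. Indeed, the concave function $c\mapsto c\int\chi_c\,d\pi$ has limit $\pi(\{0\})$ at $0$, slope $\pi_\infty$ at infinity, and second derivative $-\pi/(\tau\wedge1)$ on $(0,\infty)$.

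*Proof of Theorem 3.4.* Fix a realization for which Lemma 6.1 holds. Given $c>0$, define $R'$ by $H(R')=cH(R)$. Since $p$ is nonincreasing and $hp(h)$ is nondecreasing, $R'\asymp R$. By Lemma 6.1(a) and (6.1),
$$\int_B\chi_c(\tau_n)\,\lambda_n\,dx\to|B|\int\chi_c\,d\pi$$
for every box $B$. This proves (F1).

Condition (F2) follows from Lemma 6.1(b) and Markov's inequality. By (4.1) and (4.2),
$$\int_{Q_z}f_n(t)\le C_t\,\xi_z(1+|z|)^{2s-d}\qquad\text{for }|z|\le R_n,$$
so Lemma 6.1(c) gives (F3). Proposition 4.2 now yields the assertions about $f^\pi_M$ and $f_{R_n}$.

By (2.1), $V_{R_n}(t)\to V(t)$ in $L^1_{\rm loc}$. Lemma 2.2 gives $u_{R_n}\to U_M^\pi$ a.e. along subsequences. By (2.2), $u_{R_n}^m$ is bounded in $L^1_{\rm loc}$, so the convergence holds in $L^1_{\rm loc}$. ∎

*Proof of Theorem 3.5.* **Sufficiency.** Let $p$ be regularly varying with index $-a$. The monotonicity of $p$ and of $hp(h)$ forces $0\le a\le1$. Since $\int\chi_c\,d\pi^a=c^{-a}$, (6.1) gives $\pi_R\to\pi^a$, and Theorem 3.4 applies.

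Statement (i) is the case $\pi=\delta_0$. For $\pi=\delta_\infty$, (2.9) and (2.11) read $V+\mathfrak cGV=MI$ and $f=\mathfrak cV$, which is (iii).

For $0<a<1$, $H$ is regularly varying with index $2s/a$, so $T$ has index $1/\kappa_a$. Self-similarity follows from (2.7). Put $k=\Phi_0(x)$. At $t=1$,
$$f=a(1-a)\int_0^\infty\Big(\tau\int_Q\theta\,dy\Big)\tau^{-1-a}\,d\tau,\qquad\tau\int_Q\theta\,dy\le C\min\{k,\tau k^{1/m}\}.$$
Hence $f\le Ck^q$. It follows that $Gf=o(\Phi_0)$ at the origin, so $V\ge k/2$ for small $|x|$.

By (4.3), $\sup_Q\int_0^1\theta^m\le k/4$ when $\tau\ge Ck^{1-1/m}$. For such $\tau$, (2.8) and (2.10) give $\tau\int_Q\theta\ge\mathfrak ck/4$. Integrating in $\tau$ gives $f\ge ck^q$, which proves (ii).

**Necessity.** We use a convergence of types argument, in the spirit of Lamperti [Lm]. Suppose that $f_R(t)\to f(t)$ for all $t>0$. Then $f=f^\pi_M$ for every limit point $\pi$ of $\pi_R$. The potential $P=Gf$ is continuous for $x\ne0$ and nonincreasing in $t$.

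Suppose first that $P$ is independent of $t$. Then so are $f$ and $V$. Let $t\to\infty$ in (2.11), using $\theta^m\le C\Phi_0/t$ and $\tau\int_Q\theta\le\mathfrak cV$. Dominated convergence gives $f=\mathfrak c\pi_\infty V$, and therefore $\theta=0$ $\Lambda$-a.e. If $\pi\ne\delta_\infty$, (2.10) forces $V=0$ and $f=0$, contradicting $M>0$. Thus $\pi_R\to\delta_\infty$, and $p$ is slowly varying by (6.1).

Suppose now that $P$ depends on $t$. For $c>1$, put $\ell_c(R)=T(cR)/T(R)\ge1$. If $\ell_c$ were unbounded as $R\to\infty$, the same would hold for each $c_j=c^{1/j}$. By (2.7) and monotonicity in time,
$$P(x,t)\le c_j^{d-2s}P(c_jx,t')\qquad\text{for all }t,t'>0.$$
Letting $j\to\infty$ would make $P$ independent of time. So $\ell_c$ is bounded.

By (2.7) and (2.2), each limit point $\ell$ of $\ell_c$ satisfies
$$P(x,t)=c^{d-2s}P(cx,\ell t).$$
Two different limit points would make $P$ periodic in $\log t$, hence constant in $t$. Therefore $\ell_c(R)$ converges for every $c>1$, and $T$ is regularly varying.

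By (3.3), $H$ is regularly varying too. Its index is at least $2s$, because $hp(h)$ is nondecreasing. Hence $p=(H^{-1})^{-2s}$ is regularly varying. ∎

## Appendix A. Well posedness for locally integrable densities

We prove Proposition 2.1 by the usual resolvent method. Powers are extended as odd functions. Let $\mathcal E$ be the scalar product of $\dot H^s$, and $Y=\dot H^s\cap L_\rho^{1+1/m}$. Let $\mathcal D$ consist of those $g\in L^1$ for which $\int|gw|\le C\|w\|_Y$ for all $w\in Y$. It contains the integrable functions that have finite energy or belong to $\rho L_\rho^{m+1}$.

For $g\in\mathcal D$ and $h>0$, strictly convex minimization gives a unique $w\in Y$ with
$$h\,\mathcal E(w,\phi)+\int\rho w^{1/m}\phi=\int g\phi\qquad\forall\phi\in Y.$$
Set $J_hg=\rho w^{1/m}$. Testing the difference of two equations with $\min\{(w_1-w_2)_+/\eta,1\}$ and letting $\eta\to0$ gives
$$\|(J_hg_1-J_hg_2)_+\|_1\le\|(g_1-g_2)_+\|_1.$$
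Testing with $(w-k^m)_+$ shows that $g\le k\rho$ implies $J_hg\le k\rho$. Moreover,
$$hw+GJ_hg=Gg,\tag{A.1}$$
because the difference of the two sides is annihilated by $L$ and belongs to $L^1+L^{2d/(d-2s)}$.

The maps $J_h$ extend to $L^1$ as the resolvents of an accretive operator with full range. Its domain is dense, since it contains $\rho\phi^{1/m}$ for every $\phi\in C_c^\infty$. By the Crandall–Liggett theorem [CL], $f(t)=\lim_nJ_{t/n}^n\mu$ exists in $L^1$, locally uniformly in time. It defines an order-preserving contraction semigroup.

If $0\le\mu\le k\rho$, we sum (A.1) along the scheme and pass to the limit to obtain (2.1). General data are increasing limits of such data, so (2.1) holds for them too.

For $\ell>1$, the solution with datum $\ell^\beta\mu$ is $\ell^\beta u(x,\ell t)$. As in [BC], order preservation gives the monotonicity of $t^\beta u$, and contraction gives the second estimate in (2.2). The first follows from
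$$P(t)\ge V(2t)-V(t)\ge2^{-m\beta}\,t\,u^m(t).$$

Let $g,\hat g\ge0$ have bounded potentials. Multiplying (A.1) by $J_hg$ gives
$$h\int\rho w^{1+1/m}\le\tfrac12\int g\,Gg-\tfrac12\int J_hg\,GJ_hg.$$
Summation and Fatou's lemma prove (2.3).

Suppose next that $G\hat g\le Gg+c$, and put $\phi=(GJ_h\hat g-GJ_hg-c)_+$. By (A.1), $\hat w<w$ wherever $\phi>0$. Therefore
$$\mathcal E(\phi,\phi)\le\int(J_h\hat g-J_hg)\,\phi\le0,$$
so $\phi=0$. Iterating and passing to the limit proves (2.4). Finally, (2.5) follows from (2.1), (2.4) and $\hat u\le k$. ∎

## References

[AFS] L. Ambrosio, H. Frid, J. Silva, *Multiscale Young measures in homogenization of continuous stationary processes in compact spaces and applications*, J. Funct. Anal. 256 (2009).

[BAC] G. Ben Arous, J. Černý, *Scaling limit for trap models on $\mathbb Z^d$*, Ann. Probab. 35 (2007).

[BC] P. Bénilan, M. G. Crandall, *Regularizing effects of homogeneous evolution equations*, in Contributions to Analysis and Geometry, Johns Hopkins Univ. Press, 1981.

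[BGT] N. H. Bingham, C. M. Goldie, J. L. Teugels, *Regular Variation*, Cambridge Univ. Press, 1987.

[BV] M. Bonforte, J. L. Vázquez, *A priori estimates for fractional nonlinear degenerate diffusion equations on bounded domains*, Arch. Ration. Mech. Anal. 218 (2015).

[CFS] A. Chiarini, S. Floreani, F. Sau, *Fractional kinetics equation from a Markovian system of interacting Bouchaud trap models*, arXiv:2302.10156.

[CL] M. G. Crandall, T. M. Liggett, *Generation of semi-groups of nonlinear transformations on general Banach spaces*, Amer. J. Math. 93 (1971).

[CM] D. Cioranescu, F. Murat, *Un terme étrange venu d'ailleurs*, Collège de France Seminar, vols. II–III, Pitman, 1982.

[DGSZ] J. I. Díaz, D. Gómez-Castro, T. A. Shaposhnikova, M. N. Zubova, *A nonlocal memory strange term arising in the critical scale homogenisation of a diffusion equation with a dynamic boundary condition*, arXiv:1905.11709.

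[DQRV] A. de Pablo, F. Quirós, A. Rodríguez, J. L. Vázquez, *A general fractional porous medium equation*, Comm. Pure Appl. Math. 65 (2012).

[FK] A. Friedman, S. Kamin, *The asymptotic behavior of gas in an $n$-dimensional porous medium*, Trans. Amer. Math. Soc. 262 (1980).

[GMP] G. Grillo, M. Muratori, F. Punzo, *On the asymptotic behaviour of solutions to the fractional porous medium equation with variable density*, Discrete Contin. Dyn. Syst. 35 (2015).

[GMP2] G. Grillo, M. Muratori, F. Punzo, *Fractional porous media equations: existence and uniqueness of weak solutions with measure data*, arXiv:1312.6076.

[GPV] D. Gómez-Castro, Ł. Płociniczak, J. L. Vázquez, *Self-similar solutions to the time-fractional porous-medium equation*, arXiv:2604.09281.

[KR] S. Kamin, P. Rosenau, *Propagation of thermal waves in an inhomogeneous medium*, Comm. Pure Appl. Math. 34 (1981).

[KRV] S. Kamin, G. Reyes, J. L. Vázquez, *Long time behavior for the inhomogeneous PME in a medium with rapidly decaying density*, Discrete Contin. Dyn. Syst. 26 (2010).

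[La] N. S. Landkof, *Foundations of Modern Potential Theory*, Springer, 1972.

[Li] E. H. Lieb, *Sharp constants in the Hardy–Littlewood–Sobolev and related inequalities*, Ann. of Math. 118 (1983).

[Lm] J. Lamperti, *Semi-stable stochastic processes*, Trans. Amer. Math. Soc. 104 (1962).

[MPQ] M. Muratori, T. Petitt, F. Quirós, *An inhomogeneous porous medium equation with non-integrable data: asymptotics*, arXiv:2403.12854.

[Pa] S. Patrizi, *Stochastic homogenization of a porous-medium type equation*, arXiv:2209.06342.

[Pi] M. Pierre, *Uniqueness of the solutions of $u_t-\Delta\varphi(u)=0$ with initial datum a measure*, Nonlinear Anal. 6 (1982).

[RV] G. Reyes, J. L. Vázquez, *Long time behavior for the inhomogeneous PME in a medium with slowly decaying density*, Commun. Pure Appl. Anal. 8 (2009).

[V] J. L. Vázquez, *Barenblatt solutions and asymptotic behaviour for a nonlinear fractional heat equation of porous medium type*, J. Eur. Math. Soc. 16 (2014).
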